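\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title{Levels and speed of polarization of Ar{\i}kan's transform over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When Ar{\i}kan's transform is applied over a finite Abelian group, almost every subchannel approaches a channel that reveals the input up to a subgroup. Deciding which subgroups occur has been an open problem even for the $q$-ary symmetric channel, where experiments show only the two trivial ones. We give a necessary and sufficient condition for a subgroup to occur, valid for every such group and every discrete memoryless channel. From it we deduce that the $q$-ary symmetric channel polarizes to two levels if and only if the group is elementary Abelian. Thus, for every composite $q$, conventional polar codes with addition modulo $q$ fail to attain the capacity of this channel. If $q$ is the $r$th power of a prime, then all the $r+1$ possible levels occur.

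In the remaining case, where the alphabet is a finite field, we show that the scaling exponent is bounded by an absolute constant, and by $3.9$ for all large $q$. The same bounds hold for an arbitrary channel once the coordinates of the code are multiplied by suitable nonzero constants. Earlier bounds for this transform grow with $q$.
\end{abstract}

\noindent{\bfseries\itshape Index terms:} Multilevel polarization, Scaling exponent, Total positivity.

\section{Introduction}

Polar codes were defined by Ar{\i}kan \cite{arikan} for binary inputs, but his transform $(u_1,u_2)\mapsto(u_1+u_2,u_2)$ makes sense over any finite Abelian group $G$. If the order $q$ of $G$ is prime, the subchannels become either perfect or useless \cite{sta}. For other groups there are more possibilities. Park and Barg \cite{park} for $G=\Z_{2^r}$, and Sahebi and Pradhan \cite{sahebi} and Nasser and Telatar \cite{nt} in general, showed that almost every subchannel approaches a channel that reveals the coset of the input modulo some subgroup, and nothing else. The subgroups that attract a positive fraction of the subchannels are called the \emph{polarization levels}. They govern the construction of the code. A conventional polar code, which puts either a full symbol or no information on each subchannel, attains the symmetric capacity only if there are no levels other than $\{0\}$ and $G$. Otherwise one has to code over cosets or change the transform \cite{sta,mori,sasoglu}.

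These results list the possible limits, but do not say which of them occur for a given channel. Nasser \cite{nasser} states this as an open problem. He proved that the levels of a channel that is symmetric under the automorphisms of $G$ are characteristic subgroups. For $G=\Z_q$ this gives no information, since all its subgroups are characteristic.

The simplest unresolved case is the $q$-ary symmetric channel ($q$SC). Gulcu, Ye, and Barg \cite{gyb} extended the construction algorithm of Tal and Vardy \cite{tv} to arbitrary input alphabets and computed the capacities of its subchannels for $q=16$. They saw two levels out of the possible five. They also noted that a proof of two-level polarization had been attempted in \cite{sta} and that none was known.

When there are two levels, the next question is how fast they are approached. One says that the scaling exponent is at most $\mu$ if codes of length $N$ come within $N^{-1/\mu}$ of the symmetric capacity. For binary symmetric-output channels the exponent lies between $3.579$ \cite{hau} and $4.63$ \cite{wlvg}. For prime $q$, Guruswami and Velingker \cite{gv} proved that it is finite, and Goldin and Burshtein \cite{gb} improved their estimate. These upper bounds grow with $q$. Exponents that do not depend on $q$ have been obtained from different codes, namely from multilevel constructions with binary components or from large kernels \cite{wd}. Duursma et al.\ \cite{dgglw} showed, for a family of erasure channels, that passing to a four-letter alphabet can speed up polarization.

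In this paper we address both questions.
\begin{itemize}
\item Theorem \ref{thm:crit} characterizes the levels of an arbitrary channel. A subgroup is a level if and only if it is generated by the most confusable differences of some subchannel produced by a minus step.
\item Theorem \ref{thm:levels} and Corollary \ref{cor:qsc} show that the two-level behavior observed in \cite{gyb} does not persist in the limit. The $q$SC has intermediate levels for every composite $q$ and every nontrivial noise level. For $q=16$ all five levels occur.
\item Theorem \ref{thm:speed} treats the additive groups of finite fields, which are the only groups over which the $q$SC has two levels. Here the scaling exponent is bounded independently of $q$. Corollary \ref{cor:dmc} extends this bound to all channels.
\end{itemize}
The main step toward Theorem \ref{thm:levels} is the discovery of an asymmetry. All nonzero differences are equally confusable in the $q$SC, but the convolution in the minus step distinguishes them by their order in $G$. We express this effect through traces of powers of a totally positive matrix, and find that it always favors the elements of smaller order.

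Section \ref{sec:prelim} fixes the notation. The criterion is proved in Section \ref{sec:crit} and applied to the $q$SC in Section \ref{sec:qsc}. Section \ref{sec:speed} is devoted to the speed of polarization. In Section \ref{sec:example} we give a separate, elementary proof for even $q$ that an intermediate level exists, and evaluate the asymmetry for the channel studied in \cite{gyb}.

\section{Preliminaries on Polar Coding}\label{sec:prelim}

Let $G$ be a finite Abelian group of order $q\ge2$. Logarithms are natural, and $L=\ln q$. Let $W$ be a channel with input alphabet $G$ and a finite output alphabet. The input $X$ is always uniform. We write $p_y(x)=\Pr(X=x|Y=y)$ and regard $p=p_Y$ as a random probability vector. Put $H(W)=H(X|Y)$ and $I(W)=L-H(W)$. The polarizing transform is
\begin{align*}
W^-(y_1,y_2|u_1)&=\frac1q\sum_{u_2\in G}W(y_1|u_1+u_2)W(y_2|u_2),\\
W^+(y_1,y_2,u_1|u_2)&=\frac1q\,W(y_1|u_1+u_2)W(y_2|u_2).
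\end{align*}
For a word $s\in\{+,-\}^n$, the \emph{subchannel} $W^s$ is obtained by applying the signs from left to right. A run of $k$ equal signs is written as $+[k]$ or $-[k]$. We denote by $W_n$ the subchannel defined by the first $n$ terms of a sequence of independent uniform signs, and put $N=2^n$.

For $d\in G$, a character $\chi$ of $G$, and a subgroup $K$, define
\[
Z_d(W)=\E\sum_x\sqrt{p(x)p(x+d)},\qquad F_\chi(W)=\E|\hat p(\chi)|^2,\qquad H_K(W)=H(X+K\,|\,Y),
\]
where $\hat p(\chi)=\sum_xp(x)\chi(x)$. The parameters $Z_d$ go back to \cite{sta}, and Fourier transforms of the posteriors were used in \cite{ntf}.

Three standard properties will be needed. First, the posterior of $W^-$ is $p^-(u)=\sum_zp_1(u+z)p_2(z)$, where $p_1,p_2$ are independent copies of $p$. Hence
\begin{equation}\label{eq:F}
F_\chi(W^-)=F_\chi(W)^2 .
\end{equation}
Second, let $P(x,y)=W(y|x)/q$ and $P_d(x,y)=P(x+d,y)$. After the change of variables $(u_1,u_2)\mapsto(u_1+u_2,u_2)$, the corresponding pair for $W^+$ is $(P\otimes P,\,P_d\otimes P_d)$. In particular,
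\begin{equation}\label{eq:Z}
Z_d(W^+)=Z_d(W)^2 .
\end{equation}
Third, the chain rule gives
\begin{equation}\label{eq:H}
H(W^-)+H(W^+)=2H(W),\qquad H_K(W^-)+H_K(W^+)\le2H_K(W).
\end{equation}

Let $D_K$ be the channel $x\mapsto x+K$, and let $K^\perp$ be the set of characters that are trivial on $K$. We write $V_k\to D_K$ if any of the following conditions holds:
\begin{enumerate}
\item[(a)] $Z_d(V_k)\to\one_K(d)$ for all $d$;
\item[(b)] $F_\chi(V_k)\to\one_{K^\perp}(\chi)$ for all $\chi$;
\item[(c)] $H_K(V_k)\to0$ and $H(V_k)\to\ln|K|$.
\end{enumerate}
The conditions are equivalent. Each of them says that $\E\psi(p)\to0$ for a continuous function $\psi\ge0$ on the simplex that vanishes exactly at the uniform distributions on the cosets of $K$.

\begin{theorem}[\cite{park,sahebi,nt}]\label{thm:known}
With probability one there is a subgroup $K_\infty$ such that $W_n\to D_{K_\infty}$.
\end{theorem}

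In \cite{nt} this is stated as follows: for every $\delta>0$, with probability tending to one, $W_n$ satisfies (c) to within $\delta$ for some $K$. The almost sure form follows because every $H_K(W_n)$ converges by \eqref{eq:H}, and the numbers $H_K(D_{K'})=\ln[K+K':K]$ determine $K'$.

\begin{definition}
A subgroup $K$ is a \emph{level} of $W$ if $\Pr(K_\infty=K)>0$. It is \emph{intermediate} if $K\ne\{0\},G$.
\end{definition}

Under successive cancellation (SC) decoding with uniformly random frozen symbols, a reliable conventional polar code can use only subchannels with small error probability. Its rate is therefore at most $L\Pr(K_\infty=\{0\})+o(1)$. On the other hand, $I(W)=\E\ln[G:K_\infty]$. Thus an intermediate level keeps these codes bounded away from $I(W)$.

Throughout, the $q$SC is the channel $G\to G$ with $W(x|x)=1-\epsilon$ and $W(y|x)=\epsilon/(q-1)$ for $y\ne x$, where $0<\epsilon<1-1/q$.

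\section{A Criterion for the Polarization Levels}\label{sec:crit}

For a channel $V$ and $0<\tau\le1$, let $K_\tau(V)$ be the subgroup generated by $\{d:Z_d(V)\ge\tau\}$. We will show that a strict inequality between the parameters $Z_d$, however slight, can be amplified to a level. The first lemma says that it is enough to find suitable subchannels, with no need to count them.

\begin{lemma}\label{lem:trap}
If some sequence $V_k$ of subchannels of $W$ satisfies $V_k\to D_K$, then $K$ is a level of $W$.
\end{lemma}

\begin{proof}
Start the polarization process from $V_k$, and let $K_\infty$ be its limit. By \eqref{eq:H} and bounded convergence,
\[
\E\ln[K+K_\infty:K]\le H_K(V_k),\qquad \E\ln|K_\infty|=H(V_k).
\]
The first relation gives $\Pr(K_\infty\not\subseteq K)\le H_K(V_k)/\ln2\to0$. The second then gives
\[
(\ln2)\Pr(K_\infty\subsetneq K)\le\ln|K|-H(V_k)+L\Pr(K_\infty\not\subseteq K)\to0 .
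\]
So $\Pr(K_\infty=K)>0$ for some $k$. The process started from $W$ passes through $V_k$ with positive probability.
\end{proof}

\begin{lemma}\label{lem:amp}
Let $V=U^-$ for some channel $U$, and let $K=K_\tau(V)$. There are integers $k'=k'(k)$ such that $V^{+[k]\,-[k']}\to D_K$ as $k\to\infty$.
\end{lemma}

\begin{proof}
For a probability vector $p$ put $o_d(p)=\sum_x\min\{p(x),p(x+d)\}$. For a channel put $O_d=\E\,o_d(p)=\sum\min\{P,P_d\}$. Let $M=2^k$. By \eqref{eq:Z},
\begin{equation}\label{eq:Oup}
O_d(V^{+[k]})\le Z_d(V)^M .
\end{equation}
We claim that this is nearly tight when $Z_d(V)>0$. Let $P$ be the joint distribution of the input and the output of $V$. Since $V=U^-$, we have $P(x,y_1,y_2)=P(-x,y_2,y_1)$. Therefore the map $(x,y_1,y_2)\mapsto(-x-d,y_2,y_1)$ exchanges $P$ and $P_d$. It follows that $\Lambda=\ln(P/P_d)$ has mean zero under the probability measure $\sqrt{PP_d}/Z_d(V)$. Let $\Lambda_1,\dots,\Lambda_M$ be independent copies of $\Lambda$. The identity $\min\{a,b\}=\sqrt{ab}\,e^{-|\ln(a/b)|/2}$ and Jensen's inequality give
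\begin{equation}\label{eq:Olow}
O_d(V^{+[k]})=Z_d(V)^M\,\E\, e^{-|\Lambda_1+\dots+\Lambda_M|/2}\ge Z_d(V)^Me^{-c\sqrt M},
\end{equation}
where $c$ depends only on $V$.

Next we compare $O_d$ with $F_\chi$. Put $w(x)=\min\{p(x),p(x+d)\}$. The measure $\frac12\sum_xw(x)(\delta_x+\delta_{x+d})$ is dominated by $p$ and has mass $o_d(p)$. If $\chi(d)\ne1$, then $|1+\chi(d)|/2\le\cos(\pi/q)$, and therefore
\begin{equation}\label{eq:c1}
|\hat p(\chi)|^2\le|\hat p(\chi)|\le1-c_q\,o_d(p),\qquad c_q=1-\cos(\pi/q).
\end{equation}
On the other hand, for $\chi\in K^\perp$,
\begin{equation}\label{eq:c2}
1-|\hat p(\chi)|^2=\sum_{e\in G}(1-\operatorname{Re}\chi(e))\sum_xp(x)p(x+e)\le2\sum_{e\notin K}o_e(p).
\end{equation}

Let $z=\max_{e\notin K}Z_e(V)$, with $z=0$ if $K=G$. Then $z<\tau$. Fix $\sigma\in(z,\tau)$ and choose $M'=2^{k'}\in[\sigma^{-M},2\sigma^{-M})$. Put $V_k=V^{+[k]\,-[k']}$. If $\chi\in K^\perp$, then \eqref{eq:F}, \eqref{eq:Oup}, and \eqref{eq:c2} give
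\[
F_\chi(V_k)\ge1-2qM'z^M\to1 .
\]
If $\chi\notin K^\perp$, then $\chi(d)\ne1$ for some $d$ with $Z_d(V)\ge\tau$. In this case \eqref{eq:F}, \eqref{eq:Olow}, and \eqref{eq:c1} give
\[
F_\chi(V_k)\le\exp\big(-c_qM'\tau^Me^{-c\sqrt M}\big)\to0 .
\]
This is condition (b).
\end{proof}

\begin{theorem}\label{thm:crit}
Let $W$ be any channel with input alphabet $G$. A subgroup $K$ is a level of $W$ if and only if $K=K_\tau(W^{s-})$ for some finite, possibly empty, word $s$ and some $\tau\in(0,1]$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemmas \ref{lem:trap} and \ref{lem:amp}. Conversely, if $K$ is a level, then $W_n\to D_K$ along some sequence of signs. By \eqref{eq:F} and (b), also $W_n^-\to D_K$. By (a), $K=K_{1/2}(W_n^-)$ for large $n$.
\end{proof}

Thus every level has a finite certificate. Already the empty word says a good deal about typical channels.

\begin{corollary}\label{cor:generic}
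Fix an output alphabet with at least two symbols.

(i) The channels that have a given subgroup as a level form an open set.

(ii) Almost every channel has a chain of levels $\{0\}=K_0\subset K_1\subset\dots\subset K_t=G$ with cyclic quotients. In particular, if $G$ is not cyclic, then almost every channel has an intermediate level.
\end{corollary}

\begin{proof}
(i) Decrease $\tau$ slightly, so that it differs from all the numbers $Z_d(W^{s-})$ and defines the same subgroup. These numbers are continuous in $W$.

(ii) Let $e\ne\pm d$. By Fourier inversion, there is a character with $\operatorname{Re}\chi(d)\ne\operatorname{Re}\chi(e)$. Consider a channel whose posteriors are $(1\pm t\operatorname{Re}\chi(x))/q$. As $t\to0$, we have $1-Z_a(W^-)=c\,t^4|1-\chi(a)|^2+o(t^4)$ for all $a\in G$, with some $c>0$. Hence $Z_d(W^-)-Z_e(W^-)$ is not identically zero. It is real-analytic on the convex set of channels with positive transition probabilities, so it vanishes only on a null set. Outside these null sets, $K_\tau(W^-)$ grows from $\{0\}$ to $G$ as $\tau$ decreases, by adjoining one generator at a time.
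\end{proof}

\section{Levels of the $q$-ary Symmetric Channel}\label{sec:qsc}

Our argument applies to a wider class of channels.

\begin{definition}
A channel is \emph{balanced} if $F_\chi(W)$ has the same value $F$ for all $\chi\ne1$. It is \emph{soft} if for every $\chi\ne1$ the event $0<|\hat p(\chi)|<1$ has positive probability.
\end{definition}

The $q$SC is balanced and soft, since $|\hat p(\chi)|=1-q\epsilon/(q-1)$ for all $\chi\ne1$. We will show that suitable subchannels of such a channel approach orthogonal signaling in Gaussian noise, and then examine one more minus step.

Let $\Theta$ be uniform on $G$ and independent of $p$. We say that a nonnegative random vector $f=(f(x))_{x\in G}$ \emph{represents} $V$ if
\[
\E\,\Psi(f)=\E\,\Psi\big(q\,p(\cdot+\Theta)\big)
\]
for every continuous function $\Psi$ that is positively homogeneous of degree one. Then $Z_d(V)=\E\sqrt{f(0)f(d)}$. If $f_1,f_2$ are independent and represent $V$, then
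\begin{equation}\label{eq:rep}
f^+(x)=f_1(x)f_2(x)\quad\text{and}\quad f^-(x)=\frac1q\sum_zf_1(x+z)f_2(z)
\end{equation}
represent $V^+$ and $V^-$. For $f_i=q\,p_i(\cdot+\Theta_i)$ this is a restatement of the definitions of $V^\pm$. The general case follows because both expressions are linear in $f_1$ and in $f_2$.

Given a probability measure $\nu$ on $(0,\infty)$ with finite mean, let $A_x,B_x$ $(x\in G)$ be independent with distribution $\nu$, and put
\begin{equation}\label{eq:R}
R(x)=\sum_{z\in G}A_{x+z}B_z,\qquad z_\nu(d)=\frac1q\,\E\sqrt{R(0)R(d)} .
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $W$ be balanced and soft. There are words $s_1,s_2,\dots$ and a nondegenerate lognormal distribution $\nu$ such that $Z_d(W^{s_j-})\to z_\nu(d)$ for all $d$.
\end{lemma}

\begin{proof}
By softness, $0<F<1$ and $\E|\hat p(\chi)|^4<F$ for all $\chi\ne1$. Let $M=2^k$, and let $p'$ be the posterior of $W^{-[k]}$. This channel is represented by $1+g$, where
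\[
g(x)=\sum_{\chi\ne1}\widehat{p'}(\chi)\,\overline{\chi(x+\Theta)} .
\]
The number $|\widehat{p'}(\chi)|$ is a product of $M$ independent copies of $|\hat p(\chi)|$. Averaging first over $\Theta$, we obtain
\[
\E g(x)=0,\qquad \E g(x)g(x')=F^M(q\one_{x=x'}-1),\qquad \E g(x)^4\le q^3\sum_{\chi\ne1}\big(\E|\hat p(\chi)|^4\big)^M=o(F^M).
\]
For large $k$ choose $M'=2^{k'}$ with $qM'F^M\in[1,2)$, and pass to a subsequence along which $qM'F^M\to v$. By \eqref{eq:rep}, the channel $W^{-[k]\,+[k']}$ is represented by
\[
f^{(k)}(x)=\prod_{i=1}^{M'}(1+g_i(x)),
\]
where the $g_i$ are independent copies of $g$.

We have $M'\E g(x)^4\to0$. By Lyapunov's theorem, $\sum_ig_i$ converges in distribution to a centered Gaussian vector with covariance $v(\one_{x=x'}-1/q)$. This vector can be written as $\xi(x)-\bar\xi$, where the $\xi(x)$ are independent $\mathcal N(0,v)$ variables and $\bar\xi$ is their average. The same fourth-moment bound shows that $\max_i|g_i(x)|\to0$ and $\sum_ig_i(x)^2\to v(1-1/q)$ in probability. Expanding the logarithm, we conclude that $f^{(k)}$ converges in distribution to
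\[
f(x)=\exp\big(\xi(x)-\bar\xi-\tfrac v2(1-\tfrac1q)\big).
\]
Moreover, $\E f^{(k)}(x)^2=(1+\E g(x)^2)^{M'}\le e^2$. This gives uniform integrability. Hence the parameters $Z_d(W^{-[k]\,+[k']\,-})$ converge to $\E\sqrt{f^-(0)f^-(d)}$, where $f^-$ is formed from two independent copies of $f$.

Finally, the factor $\exp(\bar\xi-v/(2q))$ is independent of $f$ and has mean one. By homogeneity, we may multiply each copy of $f$ by its own such factor without changing the expectation. The resulting vector $\exp(\xi(x)-v/2)$ has independent lognormal entries.
\end{proof}

The next lemma is the source of the asymmetry. We use two classical facts \cite{karlin,pinkus}. First, $\det(e^{u_ix_j})>0$ whenever $u_1<\dots<u_k$ and $x_1<\dots<x_k$. Second, by the theorem of Gantmacher and Krein, a square matrix all of whose minors are positive has only positive real eigenvalues.

\begin{lemma}\label{lem:cycle}
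Suppose that $\nu$ is not a point mass. Then $z_\nu(d)$ depends only on the order of $d$ in $G$, and is a strictly decreasing function of this order.
\end{lemma}

\begin{proof}
From the formula $2\sqrt{\pi r}=\int_0^\infty(1-e^{-\alpha r})\alpha^{-3/2}d\alpha$ we obtain
\[
4\pi q\,z_\nu(d)=\int_0^\infty\!\!\int_0^\infty\E\big[(1-e^{-\alpha R(0)})(1-e^{-\beta R(d)})\big]\frac{d\alpha\,d\beta}{(\alpha\beta)^{3/2}}<\infty .
\]
The distribution of $R(d)$ does not depend on $d$. It therefore suffices to prove the claim for $\E\, e^{-\alpha R(0)-\beta R(d)}$ with fixed $\alpha,\beta>0$.

Let $d$ have order $m$. We have $\alpha R(0)+\beta R(d)=\sum_zB_z(\alpha A_z+\beta A_{z+d})$. Different cosets of $\langle d\rangle$ contribute independent parts of this sum, so
\[
\E\, e^{-\alpha R(0)-\beta R(d)}=a_m^{\,q/m},\qquad\text{where}\quad a_m=\E\prod_{i\in\Z_m}e^{-\alpha A_iB_i}\,e^{-\beta B_iA_{i+1}} .
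\]
We must show that $a_{m'}<a_m^{m'/m}$ for $m'>m$.

Assume first that $\nu$ is supported on finitely many points $x_1<\dots<x_t$. Let $\mathbf D$ be the diagonal matrix of their masses, and let $\mathbf E_\alpha=(e^{-\alpha x_ix_j})$. Then $a_m=\operatorname{tr}\mathbf Q^m$, where $\mathbf Q=\mathbf D\mathbf E_\alpha\mathbf D\mathbf E_\beta$. Reversing the order of the rows shows that every $k\times k$ minor of $\mathbf E_\alpha$ or $\mathbf E_\beta$ is nonzero and has sign $(-1)^{k(k-1)/2}$. By the Cauchy--Binet formula, all minors of $\mathbf Q$ are positive. Hence $a_m=\sum_i\lambda_i^m$ with positive numbers $\lambda_i$. Since $\max_i\lambda_i\le a_{2m}^{1/(2m)}$, we obtain
\begin{equation}\label{eq:trace}
a_{m'}\le a_m\,a_{2m}^{(m'-m)/(2m)} .
\end{equation}
Each $a_m$ is the expectation of a bounded continuous function. By approximation, \eqref{eq:trace} holds for every $\nu$.

It remains to show that $a_{2m}<a_m^2$. Let $\kappa(a,b)$ be the kernel obtained by composing the $2m$ kernels $e^{-\alpha ab},e^{-\beta ab},\dots,e^{-\alpha ab},e^{-\beta ab}$ with respect to $\nu$. Then $a_m=\int\kappa(a,a)\,d\nu(a)$ and
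\[
a_m^2-a_{2m}=\iint\big(\kappa(a,a)\kappa(b,b)-\kappa(a,b)\kappa(b,a)\big)\,d\nu(a)\,d\nu(b).
\]
The $2\times2$ minors of each factor are strictly negative, the number of factors is even, and $\nu$ is not a point mass. By the integral form of the Cauchy--Binet formula, the integrand is positive whenever $a\ne b$. So $a_{2m}<a_m^2$, and \eqref{eq:trace} gives $a_{m'}<a_m^{m'/m}$.
\end{proof}

\begin{theorem}\label{thm:levels}
Let $W$ be a balanced and soft channel with input alphabet $G$. For every $m\ge1$, the subgroup generated by the elements of order at most $m$ is a level of $W$.
\end{theorem}

\begin{proof}
Take $s_j$ and $\nu$ from Lemma \ref{lem:gauss}. By Lemma \ref{lem:cycle}, there is $\tau\in(0,1)$ such that $z_\nu(d)>\tau$ if the order of $d$ is at most $m$, and $z_\nu(d)<\tau$ otherwise. For large $j$ the same inequalities hold for $Z_d(W^{s_j-})$. Now apply Theorem \ref{thm:crit}.
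\end{proof}

\begin{corollary}\label{cor:qsc}
Let $W$ be the $q$SC on $G$, with any $0<\epsilon<1-1/q$.

(i) $W$ has no intermediate level if and only if $G$ is elementary Abelian. In particular, with addition modulo $q$, conventional polar codes attain the capacity of $W$ under SC decoding if and only if $q$ is prime.

(ii) If $G=\Z_q$ with $q=\ell^r$ and $\ell$ prime, then all the $r+1$ subgroups are levels. Thus, for each $j=0,1,\dots,r$, a positive fraction of the subchannels have capacity tending to $j\ln\ell$.
\end{corollary}

\begin{proof}
Suppose that $G$ is not elementary Abelian, and let $\ell$ be the least prime divisor of $q$. Theorem \ref{thm:levels} with $m=\ell$ gives the level $\{x:\ell x=0\}$, which is intermediate. The converse is Nasser's result \cite{nasser}, and we recall the argument. The parameters $Z_d(W^s)$ are invariant under automorphisms of $G$. For an elementary Abelian group they are therefore equal for all $d\ne0$, so $K_\infty$ is $\{0\}$ or $G$. That polar codes attain capacity for prime $q$ is shown in \cite{sta}. For (ii), take $m=1,\ell,\dots,\ell^r$ in Theorem \ref{thm:levels}.
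\end{proof}

\begin{remark}
Take any channel with positive transition probabilities and positive capacity, and relabel its inputs by a uniformly random permutation known to the receiver. The result is balanced and soft. By Theorem \ref{thm:levels}, such a relabeling of the channel does not produce two-level polarization for composite $q$. The randomized construction of \cite{sta} succeeds because it uses new permutations at every step of the recursion.
\end{remark}

\section{Speed of Polarization over Finite Fields}\label{sec:speed}

The elementary Abelian groups are the additive groups of finite fields, so in this section $G=\F_q$. Call a channel \emph{isotropic} if the distribution of $p(\cdot+\Theta)$ is invariant under the substitutions $x\mapsto\gamma x$, $\gamma\in\F_q^*$. The $q$SC is isotropic. By \eqref{eq:rep}, all subchannels of an isotropic channel are isotropic.

Write $H=H(W)$, $I=I(W)$, and
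\[
\Delta=H(W^-)-H=H-H(W^+).
\]
For the erasure channel, $\Delta=HI/L$. The next lemma shows that no isotropic channel takes a much smaller step when $q$ is large. Its first step is the usual averaging over a universal family of hash functions.

\begin{lemma}\label{lem:step}
Every isotropic channel satisfies
\[
\Delta\ge(1-\eta_q)\frac{HI}L,\qquad\text{where}\quad\eta_q=\frac{6+4\ln(1+L)}L .
\]
\end{lemma}

\begin{proof}
Assume that $H>0$, since otherwise there is nothing to prove. Let $(X_i,Y_i)$, $i=1,2$, be independent copies of $(X,Y)$, with posteriors $p_i$, and put $P_i=p_i(X_i)$. Let $\gamma$ be uniform on $\F_q^*$ and independent of them. By isotropy,
\[
H(W^-)=H(X_1-\gamma X_2\,|\,Y_1,Y_2,\gamma)=-\E\ln J,\qquad J=\sum_xp_1\big(X_1+\gamma(x-X_2)\big)p_2(x).
\]
The average of $J$ over $\gamma$ equals $P_1P_2+(1-P_1)(1-P_2)/(q-1)$. Put
\[
\Phi(a,b)=\ln\Big(1+\frac{(a-1)(b-1)}{q-1}\Big),\qquad T_i=1/P_i,\qquad Q_i=qP_i .
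\]
Jensen's inequality with respect to $\gamma$ gives
\begin{equation}\label{eq:jensen}
H(W^+)=\E\ln\frac J{P_1P_2}\le\E\,\Phi(T_1,T_2),\qquad I(W^-)=\E\ln(qJ)\le\E\,\Phi(Q_1,Q_2).
\end{equation}
For $b\in[1,q]$, the function $t\mapsto\Phi(e^t,b)$ is convex, equals $0$ at $t=0$, and equals $\ln b$ at $t=L$. Therefore
\begin{equation}\label{eq:chord}
\Phi(a,b)\le\frac{\ln a\,\ln b}L\qquad(1\le a,b\le q).
\end{equation}

We first bound $H(W^+)$. Note that $T_i\ge1$, $\E\ln T_i=H$, $\E T_i\le q$, and $\E(1-P_i)\le H$. Let $S_1=(T_1-1)(1-P_2)/(q-1)$, and define $S_2$ symmetrically. Then $\E S_i\le H$. If $T_1>q$, then
\[
\Phi(T_1,T_2)\le\ln T_2+\ln(1+S_1)\le\frac{\ln T_1\ln T_2}L+\ln(1+S_1).
\]
Together with \eqref{eq:chord}, this shows that in all cases
\[
\Phi(T_1,T_2)\le\frac{\ln T_1\ln T_2}L+\sum_{i=1}^2\one_{T_i>q}\ln(1+S_i).
\]
By Markov's inequality, $a:=\Pr(T_i>q)\le H/L$. By Jensen's inequality, each term of the sum has mean at most $a\ln(1+H/a)$, which is increasing in $a$. Hence
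\begin{equation}\label{eq:Hplus}
H(W^+)\le\frac HL\big(H+2\ln(1+L)\big).
\end{equation}

Next we bound $I(W^-)$. We have $0<Q_i\le q$ and $\E\ln Q_i=I$. Let $\ln^+$ and $\ln^-$ be the positive and negative parts of the logarithm. If $Q_1,Q_2\ge1$, we use \eqref{eq:chord}. If exactly one of them is below $1$, then $\Phi(Q_1,Q_2)\le0$. If both are below $1$, then
\[
\Phi(Q_1,Q_2)\le\frac{(1-Q_1)(1-Q_2)}{q-1}\le\frac{\ln^-Q_1\,\ln^-Q_2}L .
\]
So $I(W^-)\le((I+b)^2+b^2)/L$, where $b=\E\ln^-Q_i$. By the inequality $\ln t\le t-1$ and Pinsker's inequality,
\[
b\le\E\sum_x\max\{1/q-p(x),0\}\le\min\{1,\sqrt{I/2}\}.
\]
It follows that
\begin{equation}\label{eq:Iminus}
I(W^-)\le\frac IL(I+3).
\end{equation}

Since $\Delta=H-H(W^+)=I-I(W^-)$, the bounds \eqref{eq:Hplus} and \eqref{eq:Iminus} give
\[
\Delta\ge\frac{HI}L-\frac{3+2\ln(1+L)}L\min\{H,I\}.
\]
Finally, $\min\{H,I\}\le2HI/L$.
\end{proof}

For small fields we use a theorem of Green, Manners, and Tao. For distributions $p,p'$ on $G$, let
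\[
\dd(p,p')=H(X-X')-\tfrac12H(X)-\tfrac12H(X'),
\]
where $X\sim p$ and $X'\sim p'$ are independent. Then $\dd(p,p')\ge\frac12|H(p)-H(p')|$. By \cite[Prop.~1.3]{gmt}, there is an absolute constant $\epsilon_0>0$ with the following property. If $\dd(p,p')\le\epsilon_0$, then the uniform distribution $u_K$ on some subgroup $K$ satisfies $\dd(p,u_K)\le12\,\dd(p,p')$ and $\dd(p',u_K)\le12\,\dd(p,p')$.

\begin{lemma}\label{lem:small}
For each prime power $q$ there is $\theta_q>0$ such that every isotropic channel satisfies $\Delta\ge\theta_qHI/L$.
\end{lemma}

\begin{proof}
Put $\psi(t)=\min\{t,L-t\}$, and let $\bar\dd(p,p')$ be the average of $\dd(p,p'(\gamma\,\cdot))$ over $\gamma\in\F_q^*$. We claim that $\bar\dd(p,p')\ge c\,\psi(H(p'))$ for some $c=c(q)>0$.

Suppose that $\psi(H(p'))\le0.1$ and $\dd(p,p')\le\min\{\epsilon_0,0.01\}$. The subgroup $K$ above satisfies $|\ln|K|-H(p')|\le24\,\dd(p,p')\le0.24$. Hence $\psi(\ln|K|)<\ln2$, so $K$ is $\{0\}$ or $G$, and $\psi(H(p'))\le24\,\dd(p,p')$. The same argument applies to each dilate of $p'$. This proves the claim when $\psi(H(p'))\le0.1$.

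On the compact set where $\psi(H(p'))\ge0.1$, it is enough to show that the continuous function $\bar\dd$ does not vanish. If $\bar\dd(p,p')=0$, then $p$ and all the dilates of $p'$ are uniform on cosets of one subgroup $K$. Then $\gamma K=K$ for all $\gamma$, so $K$ is $\{0\}$ or $G$, and $\psi(H(p'))=0$. The claim follows.

By isotropy, $\Delta=\E\,\dd(p_1,p_2)=\E\,\bar\dd(p_1,p_2)$. Also $\E|H(p_2)-H|\le\E|H(p_1)-H(p_2)|\le2\Delta$. Since $\psi$ is $1$-Lipschitz, we obtain $\Delta\ge c(\psi(H)-2\Delta)$. It remains to note that $\psi(H)\ge HI/L$.
\end{proof}

\begin{theorem}\label{thm:speed}
There is an absolute constant $\mu$ such that the following holds for every prime power $q$ and every isotropic channel $W$ on $\F_q$.

(i) The normalized entropies $h_n=H(W_n)/L$ satisfy $\E[(h_n(1-h_n))^{2/3}]\le N^{-1/\mu}$ for all $n\ge0$.

(ii) For all $N=2^n\ge N_0(q)$ there is a conventional polar code of length $N$ and rate at least $I(W)-N^{-1/\mu}$ whose block error probability under SC decoding is at most $1/N$.

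For all sufficiently large $q$ one can take $\mu=3.9$.
\end{theorem}

\begin{proof}
We use the concave test function $g(h)=(h(1-h))^{2/3}$, following \cite{hau}. Suppose that $\Delta\ge\theta HI/L$ for all isotropic channels, where $0<\theta\le1$. By concavity,
\[
\E[g(h_{n+1})\,|\,W_n]\le\phi(h_n,\theta)\,g(h_n),
\]
where
\[
2\phi(h,\theta)=\big[(1+\theta(1-h))(1-\theta h)\big]^{2/3}+\big[(1-\theta(1-h))(1+\theta h)\big]^{2/3}.
\]
The average of the two brackets is $1-\theta^2h(1-h)$, and they differ when $h$ is $0$ or $1$. By strict concavity of $t^{2/3}$, the continuous function $\rho(\theta)=\max_{0\le h\le1}\phi(h,\theta)$ is less than $1$ for $\theta\in(0,1]$.

We now check that $\rho(1)\le5.02/6$. By symmetry we may assume that $h\le1/2$. The inequality $3t^{2/3}\le c^2+2t/c$ holds for all $c>0$, and gives
\[
6\phi(h,1)\le c_1^2+c_2^2+\frac{2h(1+h)}{c_1}+\frac{2(1-h)(2-h)}{c_2}.
\]
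The right-hand side is convex in $h$, so on an interval it is enough to evaluate it at the endpoints. The values, rounded upward, are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Interval & $(c_1,c_2)$ & Values at the endpoints\\ \hline
$[0,\,0.14]$ & $(0.45,\,1.2)$ & $4.9759,\ 5.0179$\\
$[0.14,\,0.3]$ & $(0.64,\,1.12)$ & $5.0192,\ 5.0078$\\
$[0.3,\,0.5]$ & $(0.8,\,1)$ & $4.9950,\ 5.0150$\\ \hline
\end{tabular}
\end{center}

Thus $\rho(1)<0.837<2^{-1/3.9}$. Since $\eta_q\to0$, Lemma \ref{lem:step} gives $\E g(h_n)\le0.837^n$ for all sufficiently large $q$. For the finitely many remaining $q$, Lemma \ref{lem:small} gives $\E g(h_n)\le\rho^n$ with some $\rho\in[0.837,1)$. Any $\mu$ with $2^{-1/\mu}>\rho$ then satisfies (i).

For (ii), select the subchannels whose error probability is at most $N^{-2}$. By Lemma \ref{lem:code} in the Appendix, the rate is at least $I(W)-O_q(n\rho^n)$, where $\rho=0.837$ for large $q$. By the union bound, the block error probability averaged over the frozen symbols is at most $1/N$.
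\end{proof}

\begin{corollary}\label{cor:dmc}
Let $W$ be an arbitrary channel with input alphabet $\F_q$. Then part (ii) of Theorem \ref{thm:speed} holds for $W$, with the same $\mu$, provided that the $j$th coordinate of the polar code is multiplied by a suitable constant $\gamma_j\in\F_q^*$ for each $j$.
\end{corollary}

\begin{proof}
The channel $\widetilde W(y,\gamma|x)=W(y|\gamma x)/(q-1)$ is isotropic, and $I(\widetilde W)=I(W)$. Take the code for $\widetilde W$ given by Theorem \ref{thm:speed}. Its error probability is the average, over independent uniform $\gamma_1,\dots,\gamma_N$, of the error probabilities of the scaled codes on $W$. Some choice of the multipliers is at least as good as the average.
\end{proof}

\begin{remark}
Randomization of the transform was proposed in \cite{sta}, and random field multipliers are used in practice \cite{savin}. What is new here is the bound on the speed. Corollary \ref{cor:generic} shows that some modification is necessary: if $q$ is not prime, the unscaled transform over $\F_q$ has intermediate levels for almost every channel.
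\end{remark}

\begin{remark}
The $q$-ary erasure channel is isotropic and obeys the same recursion as the binary one. By \cite{hau}, the constant $3.9$ therefore cannot be replaced by any number below $3.579$. The threshold on $q$ that our proof gives for the value $3.9$ is very large, because $\eta_q$ decreases slowly.
\end{remark}

\section{An Explicit Example}\label{sec:example}

For even $q$ the asymmetry already appears after two steps and can be computed by hand. Let $W$ be the $q$SC on $\Z_q$, where $q\ge4$ is even, and let $u$ be the uniform distribution.

The channel $W^+$ provides two independent observations of its input. If they agree, the posterior is a mixture of $u$ and a point mass. They disagree with probability $\pi_0=1-(1-\epsilon)^2-\epsilon^2/(q-1)$. In that case the posterior is a shift of $(1-w)u+\frac w2(\delta_0+\delta_a)$, where $a$ is uniform on the nonzero elements and
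\[
w=\frac{2(1-\epsilon)-2\epsilon/(q-1)}{2(1-\epsilon)+(q-2)\epsilon/(q-1)}\in(0,1).
\]

A posterior of $W^{+-}$ is formed from two such vectors. If at least one of them comes from agreeing observations, the result is a mixture of $u$ with a point mass, or with two equal masses at a uniform nonzero difference. These cases contribute equally to all $Z_d$, $d\ne0$. In the remaining case the posterior is a shift of
\[
(1-w^2)u+\tfrac{w^2}4\,t,\qquad t=(\delta_0+\delta_a)*(\delta_0+\delta_b),
\]
where $a,b$ are independent and uniform on the nonzero elements. The function $t$ takes the values $0,1,2$. The square root of the posterior can therefore be written as $c_0+c_1t-c_2\sigma$, where $\sigma=\one_{t=2}$ and
\[
c_2=2\sqrt{\tfrac{1-w^2}q+\tfrac{w^2}4}-\sqrt{\tfrac{1-w^2}q}-\sqrt{\tfrac{1-w^2}q+\tfrac{w^2}2}>0 .
\]

Expand the autocorrelation of this function at $d\ne0$, and sum over $a$ and $b$. The terms that contain $c_0$ do not depend on $d$. The autocorrelation of $t$ is $(2\delta_0+\delta_a+\delta_{-a})*(2\delta_0+\delta_b+\delta_{-b})$, and its sum over $a,b$ is constant outside $0$. The function $\sigma$ is nonzero only if $b=\pm a$, and there are two cases.
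\begin{itemize}
\item If $2a\ne0$, then up to a shift $t=\delta_{-a}+2\delta_0+\delta_a$ and $\sigma=\delta_0$. The cross term equals $-2c_1c_2$ at $d=\pm a$. Each $d\ne q/2$ arises from four pairs $(a,b)$, for a total of $-8c_1c_2$.
\item If $a=b=q/2$, then $t=2\sigma=2(\delta_0+\delta_{q/2})$. At $d=q/2$ the cross term again equals $-8c_1c_2$, and the autocorrelation of $\sigma$ contributes an additional $2c_2^2$.
\end{itemize}
We conclude that
\begin{equation}\label{eq:gap}
Z_{q/2}(W^{+-})-Z_d(W^{+-})=\frac{2\pi_0^2c_2^2}{(q-1)^2}>0\qquad(d\ne0,\,q/2).
\end{equation}
By Theorem \ref{thm:crit}, the subgroup $\{0,q/2\}$ is a level.

For the channel of \cite[Example 3]{gyb} we have $q=16$ and $\epsilon=0.15$. Then $\pi_0=0.276$, $w=21/23$, and $c_2\approx0.180$, so the difference in \eqref{eq:gap} is about $2.2\cdot10^{-5}$. To amplify a difference of this size, the runs in Lemma \ref{lem:amp} need thousands of steps. This suggests why no intermediate level was visible at the depth $n=12$ used in \cite{gyb}.

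\section{Conclusion}

We characterized the polarization levels of an arbitrary channel under Ar{\i}kan's transform over a finite Abelian group. For the $q$-ary symmetric channel this leads to a dichotomy. Over the additive group of a field it polarizes to two levels, with a scaling exponent bounded independently of the alphabet size. Over every other group it has intermediate levels, and conventional polar codes do not attain its capacity.

Several questions are not settled by these results. Theorem \ref{thm:crit} gives a finite certificate that a subgroup is a level, but no finite test that it is not. When $q$ has two distinct prime factors, Theorem \ref{thm:levels} produces a chain of levels of the $q$SC on $\Z_q$, and we do not know whether the other subgroups occur as well. It would also be interesting to decide whether phase-shift keying in Gaussian noise has two levels for composite $q$.

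\section*{Appendix: From Entropies to Codes}

The following lemma is a variant of the standard passage from rough to fine polarization; compare \cite{gv,mhu}. Let $P_e(V)$ be the error probability of the optimal decision for one use of $V$, and let $g$ and $h_n$ be as in Theorem \ref{thm:speed}.

\begin{lemma}\label{lem:code}
Let $0.8\le\rho<1$, and suppose that $\E g(h_n)\le\rho^n$ for all $n\ge0$. Then for all $n\ge1$,
\[
\Pr\big(P_e(W_n)\le N^{-2}\big)\ge I(W)/L-O_q(n\rho^n).
\]
\end{lemma}

\begin{proof}
Put $S(V)=\sum_{d\ne0}Z_d(V)$, so that $P_e(V)\le S(V)$. By \eqref{eq:Z}, $S(V^+)\le S(V)^2$. Also $1+S(V)=\E(\sum_x\sqrt{p(x)})^2$, and subadditivity of the square root gives $1+S(V^-)\le(1+S(V))^2$.

By the equivalence of (a) and (c) for $K=\{0\}$, there is $\zeta=\zeta(q)\in(0,1/3)$ such that $H(V)<\zeta L$ implies $S(V)\le3^{-100}$. For such a channel, a plus step multiplies $\ln(1/S)$ by at least $2$, and a minus step multiplies it by at least $0.99$.

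For $h\ge\zeta$ we have $1-h\le\zeta^{-2/3}g(h)$. Since $\E(1-h_n)=I(W)/L$, it follows that
\[
\Pr(h_n<\zeta)\ge I(W)/L-\zeta^{-2/3}\rho^n .
\]
It remains to bound the probability that $h_n<\zeta$ and $S(W_n)>N^{-2}$.

On this event, let $m$ be the least index such that $h_i<\zeta$ for all $m\le i\le n$. If $m\ge1$, then $h_{m-1}\in[\zeta,1-\zeta]$, because $1-h_m\le2(1-h_{m-1})$. For a given $m$ this has probability at most $\rho^{m-1}/g(\zeta)$.

Let $k$ be the number of plus signs among the steps $m+1,\dots,n$. Since $\ln(1/S(W_m))\ge\ln2$, the inequality $S(W_n)>N^{-2}$ forces $2^k\,0.99^{\,n-m}\le2n$. For a given $m$, these signs are independent of $h_{m-1}$, and $\E\,2^{-k}=(3/4)^{n-m}$. By Markov's inequality, the condition on $k$ has probability at most $2n\,(0.76)^{n-m}$.

Summing over $m$, we obtain the bound
\[
O_q\Big(n\sum_{m=0}^n\rho^m\,0.76^{\,n-m}\Big)=O_q(n\rho^n).\qedhere
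\]
\end{proof}

\end{document}
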